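\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{On best approximations to a matrix and to its transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\SL}{\mathrm{SL}}

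\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Let $X_\nu$ and $L_\nu$ be the heights and the errors of the best approximations to a real $n\times m$ matrix $\Theta$. Cheung and Chevallier introduced the nested classes $\Bad_k$ defined by the condition $\inf_\nu X_{\nu+k}^mL_\nu^n>0$ and raised the question of their size. We answer it by proving that, for $m+n\geq3$ and arbitrary norms, every difference $\Bad_k\setminus\Bad_{k-1}$ has full Hausdorff dimension. Moreover, we find all the relations between the classes of $\Theta$ and of $\Theta^\top$. The only one is the classical transference theorem for badly approximable matrices, and every pair of classes it allows occurs on a set of full dimension. We also obtain a sharp improvement of Dyson's transference inequality in the class $\Bad_1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $m,n$ be positive integers, $d=m+n$. Let us fix arbitrary norms in $\R^m$ and $\R^n$ and denote both by $|\cdot|$. We call a real $n\times m$ matrix $\Theta$ \emph{irrational} if $\Theta\vec x\notin\Z^n$ for every nonzero $\vec x\in\Z^m$.

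\begin{definition}
  A point $(\vec x,\vec y)\in\Z^m\times\Z^n$ with $\vec x\neq\vec 0$ is a \emph{best approximation} to $\Theta$ if there is no integer point $(\vec x',\vec y')$ with $\vec x'\neq\vec 0$ such that
  \[
    |\vec x'|\leq|\vec x|,\qquad
    |\Theta\vec x'-\vec y'|\leq|\Theta\vec x-\vec y|,
  \]
  at least one of these inequalities being strict.
\end{definition}

For irrational $\Theta$ the values of $|\vec x|$ and $|\Theta\vec x-\vec y|$ at the best approximations form two infinite sequences $X_1<X_2<\ldots$ and $L_1>L_2>\ldots$ By Minkowski's theorem the products $X_{\nu+1}^mL_\nu^n$ are bounded from above. This paper is concerned with bounds from below.

\begin{definition}
  Given an integer $k\geq0$, the class $\Bad_k$ consists of the irrational matrices $\Theta$ such that
  \[
    \inf_\nu X_{\nu+k}^mL_\nu^n>0.
  \]
  The \emph{index} $\varkappa(\Theta)$ is the least $k$ such that $\Theta\in\Bad_k$. If there is no such $k$, we set $\varkappa(\Theta)=\infty$.
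\end{definition}

Clearly, $\Bad_0\subset\Bad_1\subset\Bad_2\subset\ldots$ Let us recall what is known about this chain.

Its first term is the set of badly approximable matrices. In 1969 Schmidt \cite{schmidt} proved that this set has Hausdorff dimension $mn$. By the transference theorem going back to Khintchine (see \cite[Chapter V]{cassels}) we have
\begin{equation}\label{eq:khintchine}
  \varkappa(\Theta)=0\iff\varkappa(\Theta^\top)=0.
\end{equation}

For $m=n=1$ the chain stabilises at once. Indeed, continued fractions give $X_{\nu+1}L_\nu\geq1/2$ for the usual absolute value, so every irrational number belongs to $\Bad_1$.

The case $d\geq3$ was studied for Euclidean norms by Cheung and Chevallier \cite{cheung_chevallier}. They showed that $\varkappa(\Theta)=\infty$ for almost every $\Theta$, so that all the classes $\Bad_k$ are null sets. They also proved that $\Bad_1\neq\Bad_0$ if $m=1$, $n=2$. How large the classes are beyond $\Bad_0$ was left open (see Sections 9 and 10 of their paper).

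For $k=1$ an answer can be extracted from the work of Xing \cite{xing}. Using the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{dfsu}, he obtained a set of full dimension of matrices which are not badly approximable, but for which the second successive minimum of the associated lattices stays away from zero. Irrational matrices of this kind have index $1$. However, the variational principle controls successive minima only up to bounded factors, which is not enough to count best approximations exactly. As far as we know, it has not even been shown that $\Bad_k\neq\Bad_{k-1}$ for every $k$. Our main result is as follows.

\begin{theorem}\label{t:main}
  Let $m+n\geq3$ and $k,l\in\{1,2,\ldots\}\cup\{\infty\}$. Then the set of $n\times m$ matrices $\Theta$ such that $\Theta$ and $\Theta^\top$ are irrational and
  \[
    \varkappa(\Theta)=k,\qquad
    \varkappa(\Theta^\top)=l
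  \]
  meets every nonempty open set in a set of Hausdorff dimension $mn$.
\end{theorem}

\begin{corollary}
  Let $m+n\geq3$. Then $\Bad_k\setminus\Bad_{k-1}$ has Hausdorff dimension $mn$ for every $k\geq1$, and \eqref{eq:khintchine} is the only relation between $\varkappa(\Theta)$ and $\varkappa(\Theta^\top)$.
\end{corollary}

The proof rests on an elementary fact. If a flag of sublattices is suitably normalised at two moments of time, then it governs the shortest vectors of both the lattice and its dual at all the moments in between.

We establish this fact in Section \ref{sec:flag}. In Section \ref{sec:arcs} we use it to build finite pieces of trajectories carrying exactly $k$ very good best approximations for the lattice and at most one for its dual. In Section \ref{sec:gluing} we glue such pieces together and prove Theorem \ref{t:main}. In Section \ref{sec:dyson} we show that, although the class $\Bad_1$ is not preserved by transposition, its elements satisfy a stronger transference inequality than general matrices do.

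\section{Flag lemma}\label{sec:flag}

\subsection{Minimal points and arcs}

We use the standard passage from matrices to lattices (see \cite{dani}, \cite{cheung_chevallier}). Let us write the points of $\R^d$ as $\vec z=(\vec x,\vec y)$ with $\vec x\in\R^m$, $\vec y\in\R^n$, and set
\[
  D_t=\begin{pmatrix} e^{-t/m}I_m & 0 \\ 0 & e^{t/n}I_n \end{pmatrix},\qquad
  U_\Theta=\begin{pmatrix} I_m & 0 \\ \Theta & I_n \end{pmatrix},\qquad
  \Lambda_\Theta=U_\Theta\Z^d,
\]
\[
  |\vec z|_t=\max\big(e^{-t/m}|\vec x|,\,e^{t/n}|\vec y|\big)=|D_t\vec z|_0.
\]
The lattice dual to $\Lambda$ is denoted by $\Lambda^\ast$. Note that $(D_t\Lambda)^\ast=D_{-t}\Lambda^\ast$. For a matrix, $\|\cdot\|$ stands for the largest absolute value of its entries.

Let us write $\vec z'\preccurlyeq\vec z$ if $|\vec x'|\leq|\vec x|$ and $|\vec y'|\leq|\vec y|$. If both relations are equalities, we call $\vec z$ and $\vec z'$ \emph{equivalent}. A nonzero point $\vec z$ of a lattice $\Lambda$ is \emph{minimal} if every nonzero $\vec z'\in\Lambda$ with $\vec z'\preccurlyeq\vec z$ is equivalent to $\vec z$. The operators $D_t$ preserve minimality, and for each $t$ there is a minimal point among the $|\cdot|_t$-shortest vectors of $\Lambda$. Let $N_\e(\Lambda)$ be the number of equivalence classes of minimal points of $\Lambda$ with $|\vec z|_0\leq\e$.

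If $\e$ is small and $t\geq0$, then $N_\e(D_t\Lambda_\Theta)$ is the number of $\nu$ such that $X_\nu\leq\e e^{t/m}$ and $L_\nu\leq\e e^{-t/n}$. It exceeds $k$ for some $t\geq0$ if and only if $X_{\nu+k}^mL_\nu^n\leq\e^d$ for some $\nu$. The same applies to $\Theta^\top$, since $\Lambda_\Theta^\ast$ consists of the points $(\vec x-\Theta^\top\vec y,\vec y)$ with integer $\vec x,\vec y$. Hence
\begin{equation}\label{eq:index}
  \varkappa(\Theta)=\lim_{\e\to0}\,\sup_{t\geq0}N_\e(D_t\Lambda_\Theta),\qquad
  \varkappa(\Theta^\top)=\lim_{\e\to0}\,\sup_{t\geq0}N_\e\big((D_t\Lambda_\Theta)^\ast\big).
\end{equation}

\begin{definition}
  The \emph{arc} $(\Gamma,T)$ is the family of lattices $D_t\Gamma$, $0\leq t\leq T$. Its \emph{ends} are $\Gamma$ and $D_T\Gamma$. A \emph{$\delta$-perturbation} of this arc is an arc $(H\Gamma,T)$ with $H\in\SL_d(\R)$ such that
  \[
    \|H-I\|\leq\delta,\qquad
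    \|D_THD_{-T}-I\|\leq\delta.
  \]
\end{definition}

We always assume that $\delta\leq1$. The absolute value of each entry of $D_tHD_{-t}-I$ is monotone in $t$, so it does not exceed $\delta$ on the whole of $[0,T]$. Therefore, $H$ changes each of the norms $|\cdot|_t$, $0\leq t\leq T$, by a bounded factor which does not depend on $T$.

The \emph{dual} of $(\Gamma,T)$ is the arc $((D_T\Gamma)^\ast,T)$. It consists of the lattices $(D_t\Gamma)^\ast$ taken in the reverse order. Duality turns $\delta$-perturbations into $O(\delta)$-perturbations.

\begin{lemma}\label{l:shortest}
  Suppose that the ends of an arc $(\Lambda,T)$ contain no nonzero points of $|\cdot|_0$-norm at most $\e$. Let $\vec z$ be a minimal point of $\Lambda$ such that $|\vec z|_t\leq\e$ for some $t\in[0,T]$. Then $\vec z$ is a $|\cdot|_s$-shortest vector of $\Lambda$ for some $s\in[0,T]$.
\end{lemma}

\begin{proof}
  The function $|\vec z|_t$ attains its minimum over $[0,T]$ at an interior point $s$, where $e^{-s/m}|\vec x|=e^{s/n}|\vec y|$. So $|\vec z'|_s<|\vec z|_s$ implies both $|\vec x'|<|\vec x|$ and $|\vec y'|<|\vec y|$.
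\end{proof}

\subsection{Balanced flags}

Given linearly independent vectors $\vec z_1,\ldots,\vec z_r$, let $\rho_j(t)$ be the Euclidean distance from $D_t\vec z_j$ to the span of $D_t\vec z_1,\ldots,D_t\vec z_{j-1}$. We call this system \emph{$C$-balanced} on $[0,T]$ if all the numbers $\rho_j(0)$, $\rho_j(T)$ lie between $C^{-1}$ and $C$.

\begin{lemma}\label{l:completion}
  Let $d\geq3$. Every $C$-balanced pair $\vec z_1,\vec z_2$ can be completed to a $C^4$-balanced basis of $\R^d$.
\end{lemma}

\begin{proof}
  We argue as in the construction of the geometric mean decomposition of a matrix (see \cite{jiang_hager_li}). Define $\lambda\in[C^{-4},C^4]$ by $\lambda^{d-2}\rho_1(T)\rho_2(T)=\rho_1(0)\rho_2(0)$. Let us choose $\vec z_3,\ldots,\vec z_d$ successively so that $\rho_j(0)=1$ and $\rho_j(T)=\lambda$.

  Suppose $\vec z_1,\ldots,\vec z_{j-1}$ are chosen. As functions of $\vec z_j$, the quantities $\lambda\rho_j(0)$ and $\rho_j(T)$ are two Euclidean norms on the quotient of $\R^d$ by the span of these vectors. For any completion to a basis we have $\prod_i\rho_i(0)=\prod_i\rho_i(T)$, as $\det D_T=1$. Hence $\prod_{i\geq j}\lambda\rho_i(0)=\prod_{i\geq j}\rho_i(T)$, which means that the unit balls of the two norms have the same volume. So the norms agree at some nonzero vector, and it remains to normalise this vector.
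\end{proof}

The following statement is the core of our argument.

\begin{lemma}\label{l:flag}
  Let $d\geq3$. For every $C$ there is a positive integer $M$, independent of $T$, with the following property. Let $\vec z_1,\ldots,\vec z_d$ be $C$-balanced on $[0,T]$ and let $\Lambda$ be the lattice with the basis
  \begin{equation}\label{eq:basis}
    \vec z_1,\ \vec z_2,\ M\vec z_3,\ \ldots,\ M\vec z_{d-1},\ M^2\vec z_d.
  \end{equation}
  Let $\vec w$ be the last vector of the dual basis. Then, for every $t\in[0,T]$,
  \begin{enumerate}[\upshape(i)]
    \item each $\vec z\in\Lambda\setminus(\Z\vec z_1+\Z\vec z_2)$ satisfies $|\vec z|_t>|\vec z_1|_t$;
    \item $\pm\vec w$ are the only $|\cdot|_{-t}$-shortest vectors of $\Lambda^\ast$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In this proof the implied constants depend only on $C$ and on the norms. Set
  \[
    a(t)=\max\big(e^{-t/m},e^{-(T-t)/n}\big),\qquad
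    b(t)=\max\big(e^{-t/n},e^{-(T-t)/m}\big).
  \]
  For $s\geq0$ the operator $D_s$ multiplies the distance from a point to a subspace by a factor between $e^{-s/m}$ and $e^{s/n}$. Comparing $\rho_j(t)$ with $\rho_j(0)$ and $\rho_j(T)$, we get
  \begin{equation}\label{eq:envelopes}
    a(t)\ll\rho_j(t)\ll b(t)^{-1},\qquad 1\leq j\leq d.
  \end{equation}

  Estimating the $\vec x$-part of $\vec z_1$ at the moment $0$ and its $\vec y$-part at the moment $T$, we see that $|\vec z_1|_t\ll a(t)$. If $\vec z=\sum c_i\vec z_i$ is as in (i), then its last nonzero coefficient $c_j$ satisfies $|c_j|\geq M$. Hence $|\vec z|_t\gg M\rho_j(t)\gg Ma(t)$, which gives (i) for large $M$.

  The Euclidean norm of $D_{-t}\vec w$ equals $M^{-2}\rho_d(t)^{-1}$. Estimating the $\vec y$-part of $\vec w$ at the moment $0$ and its $\vec x$-part at the moment $T$, we see that $|\vec w|_{-t}\ll M^{-2}b(t)$. Suppose that $\vec w'\in\Lambda^\ast$ is not a multiple of $\vec w$. Let $j$ be the least index with $\langle\vec w',\vec z_j\rangle\neq0$. Then $j<d$, so $M\langle\vec w',\vec z_j\rangle$ is a nonzero integer. Since $D_{-t}\vec w'$ is orthogonal to $D_t\vec z_1,\ldots,D_t\vec z_{j-1}$, we have
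  \[
    1\leq M|\langle D_{-t}\vec w',D_t\vec z_j\rangle|\ll M|\vec w'|_{-t}\,\rho_j(t).
  \]
  Thus, by \eqref{eq:envelopes}, $|\vec w'|_{-t}\gg M^{-1}b(t)$, which gives (ii) for large $M$.
\end{proof}

\section{Arcs with a prescribed number of minimal points}\label{sec:arcs}

\begin{proposition}\label{prop:arcs}
  Let $d\geq3$ and $k\in\{1,2,\ldots\}\cup\{\infty\}$. There are a compact set $\cK$ of unimodular lattices, positive numbers $\delta,\e_0$, and arcs $(\Gamma_i,T_i)$, $i=1,2,\ldots$, with ends in $\cK$, such that any $\delta$-perturbations $(\Lambda_i,T_i)$ of these arcs satisfy
  \begin{equation}\label{eq:upper}
    N_{\e_0}(D_t\Lambda_i)\leq k,\qquad
    N_{\e_0}\big((D_t\Lambda_i)^\ast\big)\leq1,\qquad
    0\leq t\leq T_i,
  \end{equation}
  and, for every $\e>0$,
  \begin{equation}\label{eq:lower}
    \liminf_{i\to\infty}\,\max_{0\leq t\leq T_i}N_\e(D_t\Lambda_i)\geq k.
  \end{equation}
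\end{proposition}

The statement does not change if we interchange $\R^m$ and $\R^n$ and reverse the time. So we may assume that $n\geq2$.

\subsection{The case of finite $k$}\label{sec:finite}

We shall construct an arc of every sufficiently large length $T$, so that any sequence of large $T_i$ tending to infinity will do. The argument consists of four steps.

Let us call two nonzero vectors $\vec v,\vec v'$ of a normed space \emph{aligned} if the distance between $\vec v/|\vec v|$ and $\vec v'/|\vec v'|$ is less than $1$. In this case a functional of norm $1$ taking the value $|\vec v|$ at $\vec v$ is positive at $\vec v'$. Therefore,
\begin{equation}\label{eq:aligned}
  |p\vec v+q\vec v'|\geq|\vec v|\qquad\text{for }p\geq1,\ q\geq0,
\end{equation}
and the inequality is strict if $q>0$.

\paragraph{Step 1: Choosing the errors.}

Take $\vec f,\vec f'\in\R^n$ such that $|\vec f|=1$ and the $|\cdot|$-distance from $\vec f'$ to $\R\vec f$ equals $2$. Let $P$ be a large integer. Define $\pmb\eta_j$ for all $j\in\Z$ by
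\[
  \pmb\eta_k=\vec f,\qquad
  \pmb\eta_{k-1}=-P\vec f-\vec f',\qquad
  \pmb\eta_{j+1}=\pmb\eta_j+\pmb\eta_{j-1}.
\]
Any two consecutive terms generate the lattice $\Z\vec f+\Z\vec f'$. The vectors $\pmb\zeta_j=(-1)^{k-j}\pmb\eta_j$ satisfy $\pmb\zeta_{j-1}=\pmb\zeta_j+\pmb\zeta_{j+1}$. So for $j\leq k$ they are nonnegative combinations of $\vec f$ and $P\vec f+\vec f'$, and their directions are close to that of $\vec f$. In view of \eqref{eq:aligned}, we can fix $P$ so that
\begin{enumerate}[(a)]
  \item $\pmb\eta_1,\pmb\eta_2$ are linearly independent and $\pm\pmb\eta_k$ are the only shortest vectors of the lattice they generate;
  \item for $1\leq j<k$ the vectors $\pmb\eta_j$ and $-\pmb\eta_{j+1}$ are aligned and $|\pmb\eta_j|>|\pmb\eta_{j+1}|$.
\end{enumerate}
These properties survive scaling and small changes of $\pmb\eta_1,\pmb\eta_2$, the other terms being defined by the same recurrence.

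\paragraph{Step 2: Constructing the arc.}

Take $\vec e\in\R^m$ with $|\vec e|=1$. If $m\geq2$, take $\vec e'\in\R^m$ at $|\cdot|$-distance $3$ from $\R\vec e$ and set $R=T$. If $m=1$, set $\vec e'=\vec 0$ and $R=3e^{T/n}$. Since $n\geq2$, in both cases we have
\begin{equation}\label{eq:R}
  R\to\infty,\qquad Re^{-T/m}\to0\qquad\text{as }T\to\infty.
\end{equation}
Set
\[
  \vec z_1=(\vec e,\,e^{-T/n}\pmb\eta_1),\qquad
  \vec z_2=(R\vec e+\vec e',\,e^{-T/n}\pmb\eta_2).
\]
Then, as $T\to\infty$,
\begin{equation}\label{eq:limits}
  \begin{gathered}
    \vec z_1\to(\vec e,\vec 0),\qquad
    R^{-1}\vec z_2\to(\vec e,\vec 0),\qquad
    \vec z_2-R\vec z_1\to\vec v,\\
    D_T\vec z_1\to(\vec 0,\pmb\eta_1),\qquad
    D_T\vec z_2\to(\vec 0,\pmb\eta_2),
  \end{gathered}
\end{equation}
where $\vec v=(\vec e',\vec 0)$ if $m\geq2$ and $\vec v=(\vec 0,-3\pmb\eta_1)$ if $m=1$. In both cases the $|\cdot|_0$-distance from $\vec v$ to $\R(\vec e,\vec 0)$ is at least $3$.

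By \eqref{eq:limits} the pair $\vec z_1,\vec z_2$ is balanced on $[0,T]$ with a constant independent of $T$. Let us complete it to a basis $\vec z_1,\ldots,\vec z_d$ by Lemma \ref{l:completion}. There is a $C$ independent of $T$ such that $H\vec z_1,\ldots,H\vec z_d$ is $C$-balanced for every $H$ defining a $1$-perturbation. Take $M$ from Lemma \ref{l:flag} for this $C$, and let $\Gamma$ be the lattice with the basis \eqref{eq:basis}.

The covolume of $\Gamma$ lies between two positive constants independent of $T$. So it suffices to verify \eqref{eq:upper} and \eqref{eq:lower} for perturbations of $(\Gamma,T)$ and to rescale $\Gamma$ afterwards. Every nonzero point of $D_t\Gamma$ has Euclidean norm at least $\min_j\rho_j(t)$. Hence, by Mahler's criterion, the ends of $(\Gamma,T)$, the ends of its perturbations, and their duals lie in a fixed compact set. Choose $\e_0<1$ so that none of these lattices has nonzero points of $|\cdot|_0$-norm at most $\e_0$.

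\paragraph{Step 3: The two-dimensional sublattice.}

Let $(\Lambda,T)=(H\Gamma,T)$ be a $\delta$-perturbation. Set
\[
  \vec u_1=H\vec z_1,\qquad
  \vec u_2=H\vec z_2,\qquad
  \vec u_{j+1}=\vec u_j+\vec u_{j-1},\qquad
  \cF=\Z\vec u_1+\Z\vec u_2,
\]
and write $\vec u_j=(\vec x_j,\vec y_j)$. Let us apply $H$ to the first line of \eqref{eq:limits} and $D_THD_{-T}$ to the second one. We see that $\vec x_1$ and $R^{-1}\vec x_2$ are close to $\vec e$, that $\vec u_2-R\vec u_1$ is close to $\vec v$, and that $D_T\vec u_1$, $D_T\vec u_2$ are close to $(\vec 0,\pmb\eta_1)$, $(\vec 0,\pmb\eta_2)$. Therefore, we can fix $\delta$ so that for all large $T$
\begin{enumerate}[(A)]
  \item for $1\leq j<k$ the vectors $\vec x_j$ and $\vec x_{j+1}$ are aligned and $|\vec x_j|<|\vec x_{j+1}|$;
  \item the vectors $\vec y_j$ have properties (a) and (b);
  \item $|\vec u_1|_0<2$, whereas $|\vec z|_0>2$ for each $\vec z\in\cF\setminus\Z\vec u_1$;
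  \item $|\vec u_j|_T=e^{T/n}|\vec y_j|$ for $1\leq j\leq k$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:claim}
  \vec z=(\vec x,\vec y)\in\cF\setminus\{\vec 0\},\quad |\vec y|\leq2
  \quad\Longrightarrow\quad
  \vec u_j\preccurlyeq\vec z\ \text{ for some }j\in\{1,\ldots,k\}.
\end{equation}
Indeed, (C) gives $|\vec x|\geq|\vec x_1|$. Let $j\leq k$ be the largest index with $|\vec x_j|\leq|\vec x|$. If $j=k$, then $|\vec y|\geq|\vec y_k|$ by (a). If $j<k$, write $\vec z=p\vec u_j+q\vec u_{j+1}$ with integer $p,q$. Since $|\vec x|<|\vec x_{j+1}|$, it follows from (A) and \eqref{eq:aligned} that either $q=0$ or $pq<0$. Changing the sign of $\vec z$ if necessary, we have $p\geq1$, $q\leq0$. Then $|\vec y|\geq|\vec y_j|$ by (b) and \eqref{eq:aligned}. This proves \eqref{eq:claim}.

\paragraph{Step 4: Counting the minimal points.}

Let $\vec z$ be a minimal point of $\Lambda$ with $|\vec z|_t\leq\e_0$ for some $t\in[0,T]$. By Lemma \ref{l:shortest} and Lemma \ref{l:flag}\,(i) it belongs to $\cF$. As $|\vec y|\leq\e_0$, it follows from \eqref{eq:claim} that $\vec z$ is equivalent to one of $\vec u_1,\ldots,\vec u_k$. This gives the first inequality in \eqref{eq:upper}. The second one follows from Lemma \ref{l:shortest}, applied to the dual arc, and Lemma \ref{l:flag}\,(ii).

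Conversely, let us show that each $\vec u_j$, $1\leq j\leq k$, is minimal. Suppose that $\vec z\in\Lambda$ is nonzero and $\vec z\preccurlyeq\vec u_j$. By (B) and (D) we have $|\vec z|_T\leq|\vec u_j|_T\leq|\vec u_1|_T$, so $\vec z\in\cF$ by Lemma \ref{l:flag}\,(i). Also $|\vec y|\leq|\vec y_1|<2$. Hence \eqref{eq:claim} gives $\vec u_r\preccurlyeq\vec z\preccurlyeq\vec u_j$ for some $r\in\{1,\ldots,k\}$. By (A) and (B) this is possible only if $r=j$, and then $\vec z$ is equivalent to $\vec u_j$.

Thus, $\vec u_1,\ldots,\vec u_k$ are pairwise inequivalent minimal points. For $0\leq s\leq T$ they satisfy
\[
  |\vec u_j|_{T-s}\ll\max\big(e^{s/m}Re^{-T/m},\,e^{-s/n}\big).
\]
Fixing a large $s$ and using \eqref{eq:R}, we get \eqref{eq:lower}.

\subsection{The case $k=\infty$}

Here bounded factors do not matter, and we can use parametric geometry of numbers. Let $\mu_1(t)\leq\ldots\leq\mu_d(t)$ denote the successive minima of a lattice with respect to $|\cdot|_t$. Set $t_i=(i-1)^2$, $T_i=t_{i+1}-t_i$, and
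\[
  \varphi(t)=\min\Big(\frac{t-t_i}n\,,\,\frac{t_{i+1}-t}m\Big),\qquad t_i\leq t\leq t_{i+1}.
\]
The functions $f_1=\ldots=f_{d-1}=-\varphi/(d-1)$, $f_d=\varphi$ form a template in the sense of \cite{dfsu}. Indeed, they are ordered, their sum is zero, and their slopes lie in $[-1/m,1/n]$. Furthermore, on each interval where $f_{d-1}<f_d$ the sum $f_1+\ldots+f_{d-1}$ is convex and has the admissible slopes $\frac{n-1}n-\frac mm$ and $\frac nn-\frac{m-1}m$. It is proved in \cite{dfsu} that for every template there is a matrix $\Theta_0$ such that the lattice $\Lambda_{\Theta_0}$ satisfies $\log\mu_j(t)=f_j(t)+O(1)$ for all $j$ and all $t\geq0$.

Set $\Gamma_i=D_{t_i}\Lambda_{\Theta_0}$. The ends of the arcs $(\Gamma_i,T_i)$ lie in a compact set. For any $1$-perturbation $(\Lambda_i,T_i)$ the successive minima of $\Lambda_i$ satisfy
\begin{equation}\label{eq:template}
  \log\mu_j(t)=-\frac{\varphi(t_i+t)}{d-1}+O(1),\qquad 1\leq j\leq d-1,\quad 0\leq t\leq T_i.
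\end{equation}
By Mahler's duality theorem the second minimum of $(D_t\Lambda_i)^\ast$ is $\gg\mu_{d-1}(t)^{-1}\gg1$. So all the sufficiently short points of this lattice are collinear, which gives \eqref{eq:upper}.

Consider the segment $J=[0,nT_i/d]$. By \eqref{eq:template} we have $\log\mu_1(t)=-\gamma t+O(1)$ on $J$, where $\gamma=1/(n(d-1))$. Note that $\gamma<1/m$, as $n\geq2$. Suppose that a point $\vec z\in\Lambda_i$ is shortest at two moments $t'<t''$ of $J$. The function $\log|\vec z|_t+\gamma t$ is convex, bounded from below on $J$, and bounded from above at $t'$ and $t''$. Hence it is $O(1)$ on $[t',t'']$. But its graph consists of at most two linear pieces, with nonzero slopes $\gamma-1/m$ and $\gamma+1/n$. Therefore, $t''-t'<c$, where $c$ does not depend on $i$, $\vec z$, or the perturbation.

Now fix a positive integer $r$. For large $i$ the moments $nT_i/d-cj$, $0\leq j<r$, lie in $J$. Taking a minimal point which is shortest at each of them, we get $r$ pairwise inequivalent minimal points. At the moment $nT_i/d$ their norms are $O_r(e^{-\gamma nT_i/d})$. This gives \eqref{eq:lower} and completes the proof of Proposition \ref{prop:arcs}.

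\section{Gluing the arcs}\label{sec:gluing}

We adapt the construction of bounded orbits due to Kleinbock and Margulis \cite{kleinbock_margulis}. It is based on the following equidistribution property (see \cite[Section 2]{kleinbock_margulis}). If $B$ is a cube in the space of $n\times m$ matrices and $\psi$ is a continuous compactly supported function on the space of unimodular lattices, then
\begin{equation}\label{eq:equidistribution}
  \frac1{\operatorname{vol}B}\int_B\psi(D_\tau U_\Xi\Lambda)\,d\Xi\ \longrightarrow\ \int\psi\qquad\text{as }\tau\to\infty,
\end{equation}
uniformly for $\Lambda$ in any compact set. The last integral is taken with respect to the Haar probability measure.

\begin{lemma}\label{l:gluing}
  Let $\delta>0$ and let $(\Gamma_i,T_i)$, $i=1,2,\ldots$, be arcs with ends in a compact set $\cK$ of unimodular lattices. Let $\cE$ be the set of matrices $\Theta$ for which there are disjoint segments $[s_i,s_i+T_i]\subset[0,\infty)$ such that
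  \begin{enumerate}[\upshape(i)]
    \item $(D_{s_i}\Lambda_\Theta,T_i)$ is a $\delta$-perturbation of $(\Gamma_i,T_i)$ for every $i$;
    \item the lattices $D_t\Lambda_\Theta$ with $t\geq0$ outside these segments lie in a compact set.
  \end{enumerate}
  Then $\cE$ meets every nonempty open set in a set of Hausdorff dimension $mn$.
\end{lemma}

\begin{proof}
  Set $\sigma=1/m+1/n$, so that $D_tU_\Xi D_{-t}=U_{e^{\sigma t}\Xi}$. Fix $\eta>0$, small in comparison with $\delta$. By a \emph{cube of age $s$} we mean a closed cube in the space of matrices with edges of length $\eta e^{-\sigma s}$ parallel to the axes. Take such a cube $\cQ_0$, of age $s_0\geq0$, inside the given open set.

  Choose a compact set $\cK_1$ whose interior has measure greater than $1/2$. We require it to contain $D_{s_0}\Lambda_\Theta$ for some $\Theta\in\cQ_0$, as well as all the unimodular lattices $H\Gamma$ with $\Gamma\in\cK$, $\|H-I\|\leq1$. We call a cube $\cQ$ of age $s$ \emph{good} if $D_s\Lambda_\Theta\in\cK_1$ for some $\Theta\in\cQ$. Then for every $\Theta\in\cQ$ the lattice $D_s\Lambda_\Theta$ lies in the compact set $\cK_2=\{U_\Xi\Lambda\mid\Lambda\in\cK_1,\ \|\Xi\|\leq1\}$.

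  Let $N$ be a large integer and let $e^{\sigma\tau}=N$. Consider a good cube $\cQ$ of age $s$ with centre $\Theta_\cQ$, and set $\Lambda=D_s\Lambda_{\Theta_\cQ}\in\cK_2$. The points of $\cQ$ are $\Theta=\Theta_\cQ+e^{-\sigma s}\Xi$ with $\|\Xi\|\leq\eta/2$, and for them $D_{s+\tau}\Lambda_\Theta=D_\tau U_\Xi\Lambda$. Let us describe two operations on $\cQ$.

  \emph{Subdivision.} Split $\cQ$ into $N^{mn}$ cubes of age $s+\tau$. If $N$ is large, then by \eqref{eq:equidistribution} we have $D_{s+\tau}\Lambda_\Theta\in\cK_1$ on more than half of $\cQ$. So we can retain $W=\lceil N^{mn}/2\rceil$ good subcubes.

  \emph{Insertion of an arc $(\Gamma,T)$ with ends in $\cK$.} Cover $\cK$ by finitely many small open sets and apply \eqref{eq:equidistribution} to a bump function on each of them. We see that, if $N$ is large, uniformly in $\Gamma\in\cK$ and $\Lambda\in\cK_2$, there are $\Xi$ and $G\in\SL_d(\R)$ such that
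  \[
    D_\tau U_\Xi\Lambda=G\Gamma,\qquad
    \|\Xi\|\leq\eta/8,\qquad
    \|G-I\|\leq\eta.
  \]
  Write $G=U_{\Xi'}H$, where the lower left $n\times m$ block of $H$ is zero. Then $\|\Xi'\|$ and $\|H-I\|$ are $O(\eta)$, and so is $\|D_THD_{-T}-I\|$, since the upper right block is contracted. The matrix $\Theta'=\Theta_\cQ+e^{-\sigma s}(\Xi-\Xi'/N)$ satisfies $D_{s+\tau}\Lambda_{\Theta'}=H\Gamma$. Let us retain the cube $\cQ'$ of age $s+\tau+T$ centred at $\Theta'$. For large $N$ it lies inside $\cQ$. For each $\Theta\in\cQ'$ we have
  \[
    D_{s+\tau}\Lambda_\Theta=U_{\Xi''}H\Gamma,\qquad
    \|\Xi''\|\leq\eta e^{-\sigma T}.
  \]
  Hence $(D_{s+\tau}\Lambda_\Theta,T)$ is a $\delta$-perturbation of $(\Gamma,T)$. In particular, $\cQ'$ is good.

  Starting with $\cQ_0$, at each stage let us apply the same operation to all the retained cubes. We insert $(\Gamma_1,T_1),(\Gamma_2,T_2),\ldots$ in turn and perform subdivisions at all the other stages. Every $\Theta$ in the limit set satisfies (i). It also satisfies (ii), because for $t\geq s_0$ outside the inserted segments $D_t\Lambda_\Theta$ lies in $\bigcup_{0\leq u\leq\tau}D_u\cK_2$.

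  Let $r_j$ be the edge length after $j$ stages, and let $a_j$ be the number of subdivisions among these stages. We make the insertions so rare that $\log(1/r_{j+1})\sim a_j\log N$. Distribute the unit mass evenly among the $W^{a_j}$ cubes of each stage. Their interiors are disjoint, so a ball of radius $r\in[r_{j+1},r_j]$ meets $O(1)$ of them and has mass $O(W^{-a_j})$. By the mass distribution principle the dimension of the limit set is at least $\log W/\log N\geq mn-\log2/\log N$. It remains to let $N$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
  Let us alternate the arcs provided by Proposition \ref{prop:arcs} for $k$ with the duals of the arcs it provides for $l$. Apply Lemma \ref{l:gluing} to this sequence with a sufficiently small $\delta$, and let $\Theta\in\cE$.

  The lattices $D_t\Lambda_\Theta$ and their duals return to a compact set at arbitrarily large moments. So $\Theta$ and $\Theta^\top$ are irrational. Let $\e$ be small. Outside the inserted segments both $N_\e(D_t\Lambda_\Theta)$ and $N_\e((D_t\Lambda_\Theta)^\ast)$ vanish. By \eqref{eq:upper} these numbers do not exceed $k$ and $1$, respectively, on the segments of the first kind, and do not exceed $1$ and $l$ on the segments of the second kind. Together with \eqref{eq:lower} this shows that their suprema over $t\geq0$ equal $k$ and $l$. By \eqref{eq:index} we get $\varkappa(\Theta)=k$ and $\varkappa(\Theta^\top)=l$.
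\end{proof}

\section{Dyson's inequality in the class $\Bad_1$}\label{sec:dyson}

Let $\omega(\Theta)$ be the supremum of the real $\gamma$ for which $|\Theta\vec x-\vec y|\leq|\vec x|^{-\gamma}$ has integer solutions with arbitrarily large $|\vec x|$. Dirichlet's theorem gives $\omega(\Theta)\geq m/n$ and $\omega(\Theta^\top)\geq n/m$. In 1947 Dyson \cite{dyson} proved that
\begin{equation}\label{eq:dyson}
  \omega(\Theta)\geq\frac{m\,\omega(\Theta^\top)+m-1}{(n-1)\,\omega(\Theta^\top)+n}\,.
\end{equation}
The following estimate is stronger than \eqref{eq:dyson} whenever $\omega(\Theta^\top)$ is finite and exceeds $n/m$.

\begin{proposition}\label{prop:dyson}
  Let $d\geq3$ and $\Theta\in\Bad_1$. Then
  \begin{equation}\label{eq:improved}
    \frac nm\,\omega(\Theta)\geq\frac mn\,\omega(\Theta^\top).
  \end{equation}
  If $\Theta^\top\in\Bad_1$ as well, then \eqref{eq:improved} is an equality, and the common value of its two sides can be any element of $[1,\infty]$.
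\end{proposition}

\begin{proof}
  By \eqref{eq:index} there is a small $\e>0$ such that $N_\e(D_t\Lambda_\Theta)\leq1$ for all $t\geq0$. We may assume that $\omega(\Theta^\top)>n/m$. Take $\gamma$ strictly between these two numbers. For arbitrarily large $Y$ there is a nonzero $\vec w\in\Lambda_\Theta^\ast$ whose $\vec x$-part and $\vec y$-part have norms at most $Y^{-\gamma}$ and $Y$. For a constant $c>0$ we have $|\vec w|_{-t}\leq e^{-c/d}$ on the segment
  \[
    J=[\,n\log Y+c,\ m\gamma\log Y-c\,].
  \]
  The points of $D_t\Lambda_\Theta$ orthogonal to $D_{-t}\vec w$ form a lattice of rank $d-1$ with covolume $O(|\vec w|_{-t})$. If $c$ is large, Minkowski's theorem gives a nonzero point of norm at most $\e$ in it. Hence for each $t\in J$ there is exactly one class of minimal points $\vec z$ of $\Lambda_\Theta$ with $|\vec z|_t\leq\e$.

  The moments at which a given class has this property form a closed set, and only finitely many classes are involved. Since $J$ is connected, one and the same point $\vec z=(\vec x,\vec y)$ serves the whole of $J$. The endpoints of $J$ give
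  \[
    0<|\vec x|\ll Y^{n/m},\qquad
    0<|\vec y|\ll Y^{-\gamma m/n}.
  \]
  Therefore, $\omega(\Theta)\geq\gamma m^2/n^2$, and \eqref{eq:improved} follows. If $\Theta^\top\in\Bad_1$, the same argument gives the opposite inequality.

  Finally, let $\alpha\in[1,\infty]$. The arcs of Section \ref{sec:finite} with $k=1$ exist for every large length. Let us insert them as in the proof of Lemma \ref{l:gluing}, but now choose the lengths $T_i\to\infty$ so that $(s_i+T_i)/s_i\to\alpha$. The limit set is nonempty, and each of its elements $\Theta$ satisfies $\Theta,\Theta^\top\in\Bad_1$ by \eqref{eq:index} and \eqref{eq:upper}. The point $\vec u_1$ of the $i$-th arc gives a best approximation with
  \[
    X_\nu\asymp e^{s_i/m},\qquad
    L_\nu\asymp e^{-(s_i+T_i)/n}.
  \]
  By Step 4 and Lemma \ref{l:gluing}\,(ii) all the other best approximations satisfy $X_\nu^mL_\nu^n\gg1$. Thus, $\omega(\Theta)=\alpha m/n$.
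\end{proof}

\begin{thebibliography}{9}

\bibitem{cassels}
J.\,W.\,S.\,Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem{cheung_chevallier}
Y.\,Cheung, N.\,Chevallier, \emph{L\'evy--Khintchin theorem for best simultaneous Diophantine approximations}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{57} (2024); arXiv:1906.11173.

\bibitem{dani}
S.\,G.\,Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem{dfsu}
T.\,Das, L.\,Fishman, D.\,Simmons, M.\,Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. \textbf{437} (2024), 109435; arXiv:1901.06602.

\bibitem{dyson}
F.\,J.\,Dyson, \emph{On simultaneous Diophantine approximations}, Proc. London Math. Soc. (2) \textbf{49} (1947), 409--420.

\bibitem{jiang_hager_li}
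Y.\,Jiang, W.\,W.\,Hager, J.\,Li, \emph{The geometric mean decomposition}, Linear Algebra Appl. \textbf{396} (2005), 373--384.

\bibitem{kleinbock_margulis}
D.\,Y.\,Kleinbock, G.\,A.\,Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996), 141--172.

\bibitem{schmidt}
W.\,M.\,Schmidt, \emph{Badly approximable systems of linear forms}, J. Number Theory \textbf{1} (1969), 139--154.

\bibitem{xing}
H.\,Xing, \emph{Fractional dimension related to badly approximable matrices associated with higher successive minima}, arXiv:2212.14436.

\end{thebibliography}

\end{document}
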